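\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{Uniqueness and stability in the logarithmic Minkowski problem for the Dirichlet eigenvalue among all convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{example}[lemma]{EXAMPLE}
\newtheorem{coro}[lemma]{COROLLARY}
\newtheorem{prop}[lemma]{PROPOSITION}

\begin{document}

\maketitle

\begin{abstract}
For every even measure on $S^{n-1}$ not concentrated on a great subsphere, the logarithmic Minkowski problem for the first Dirichlet eigenvalue is shown to have exactly one solution among all convex bodies containing the origin. More generally, a solution whose squared eigenfunction has its barycenter at the origin is the only solution, and it is H\"older stable under arbitrary small perturbations of the measure.
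\end{abstract}

\section{Introduction}

The logarithmic Minkowski problem asks for a convex body with prescribed cone volume measure (see B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ13}). It goes back to the model of worn stones due to Firey \cite{Fir74}, who proved that a smooth origin symmetric body with uniform cone volume measure is a ball. The symmetry assumption was removed by Andrews \cite{And99} in $\R^3$ and by Brendle, Choi, Daskalopoulos \cite{BCD17} in all dimensions. In the plane, Gage \cite{Gag93} treated all smooth positive even data, while Yagisita \cite{Yag06} found non-even data with more than one solution. Recently, the logarithmic Brunn-Minkowski inequality was proved by OpenAI \cite{OAI} for origin symmetric bodies, and by Liu, Sun, Xiong \cite{LSX} for bodies whose centroid is the origin. The uniqueness theorem in \cite{LSX} compares two bodies that are both centered.

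This paper is about the analogous problem for the first Dirichlet eigenvalue. Let $K$ be a convex body in $\R^n$, $n\geq 2$; that is, a compact convex set with non-empty interior. We write $h_K$ for its support function, $\nu$ for the exterior unit normal and $S_K$ for the surface area measure (see Schneider \cite{Sch14}). The first eigenvalue $\lambda(K)$ and the positive eigenfunction $w_K$ satisfy
$$
\Delta w_K+\lambda(K)\,w_K=0\mbox{ in }{\rm int}\,K,\qquad w_K=0\mbox{ on }\partial K,\qquad \int_Kw_K^2=1.
$$
Jerison \cite{Jer96} introduced the eigenvalue measure
$$
\mu_K(\Omega)=\int_{\nu^{-1}(\Omega)}\|\nabla w_K\|^2\,d{\cal H}^{n-1},\qquad \Omega\subset S^{n-1}\mbox{ Borel},
$$
and solved the corresponding Minkowski problem (see Colesanti \cite{Col05} for uniqueness). If $o\in K$, then
$$
d\omega_K=h_K\,d\mu_K
$$
is, up to normalization, the cone eigenvalue measure of Crasta, Fragal\`a \cite{CrF24}. Its total mass is $2\lambda(K)$. Given a finite Borel measure $\omega$ on $S^{n-1}$ and $p\in[0,1)$, we look for convex bodies $K$ with $o\in K$ and
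\begin{equation}
\label{problem}
h_K^{1-p}\,d\mu_K=d\omega.
\end{equation}
The case $p=0$ is the logarithmic Minkowski problem for the eigenvalue. For smooth data, it describes the self-similar shapes in the eigenvalue version of Firey's model, and the density of $\omega$ is the anisotropy. The following was proved by Crasta, Fragal\`a \cite{CrF24} if $L$ is a ball, and by Liu, Lu, Sun \cite{LLS} in general.

\begin{theo}[Crasta, Fragal\`a; Liu, Lu, Sun]
\label{known}
If $K$ and $L$ are origin symmetric convex bodies with $\omega_K=\omega_L$, then $K=L$.
\end{theo}

Theorem~\ref{known} leaves open whether an even measure, even the uniform one, can have further solutions that are not symmetric. We show that it cannot. We define the spectral centroid of $K$ as
$$
c(K)=\int_K x\,w_K(x)^2\,dx\in{\rm int}\,K.
$$

\begin{theo}
\label{unique}
Let $p\in[0,1)$, and let $L$ be a convex body in $\R^n$ with $c(L)=o$. If a convex body $K$ with $o\in K$ satisfies $h_K^{1-p}\,d\mu_K=h_L^{1-p}\,d\mu_L$, then $K=L$.
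\end{theo}

No symmetry, centering or smoothness of $K$ is assumed, and the origin may lie on $\partial K$. For invariant data we obtain a complete solution of \eqref{problem}. The even case is $G=\{\pm{\rm Id}\}$, where existence for $p=0$ is also treated in \cite{LLS}.

\begin{theo}
\label{invariant}
Let $p\in[0,1)$, let $G$ be a subgroup of $O(n)$ whose only fixed point is the origin, and let $\omega$ be a $G$ invariant finite Borel measure on $S^{n-1}$. Then \eqref{problem} has a solution $K$ with $o\in K$ if and only if $\omega$ is not concentrated on a great subsphere. In this case, the solution is unique among all convex bodies containing the origin, and it is $G$ invariant.
\end{theo}

The case $G=O(n)$ is the eigenvalue analogue of the theorem of Brendle, Choi, Daskalopoulos.

\begin{coro}
If $o\in K$ and $\omega_K$ is a multiple of the Lebesgue measure on $S^{n-1}$, then $K$ is a ball centered at the origin.
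\end{coro}

Next we turn to stability. As $\omega_{tK}=t^{-2}\omega_K$, we normalize the bodies by $\lambda=\frac12$, which makes their cone eigenvalue measures probability measures. The Wasserstein distance $d_W(\omega,\omega')$ is the supremum of $\int\varphi\,d\omega-\int\varphi\,d\omega'$ over the $1$-Lipschitz functions $\varphi$ on $S^{n-1}$. We write $t_+=\max\{t,0\}$.

\begin{theo}
\label{stable}
For $\theta\in(0,1)$, there exist $\alpha,\gamma_0,\varepsilon_0>0$ depending only on $n$ and $\theta$ with the following property. Let $K$ and $L$ be convex bodies in $\R^n$ with $\lambda(K)=\lambda(L)=\frac12$, $o\in K$, $c(L)=o$ and
\begin{equation}
\label{spread}
\int_{S^{n-1}}\langle u,e\rangle_+\,d\omega_L(u)\geq\theta\mbox{ \ for all }e\in S^{n-1}.
\end{equation}
If $d_W(\omega_K,\omega_L)\leq\varepsilon_0$, then
$$
\|h_K-h_L\|_\infty\leq\gamma_0\cdot d_W(\omega_K,\omega_L)^{\alpha}.
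$$
\end{theo}

Every $L$ with $c(L)=o$ satisfies \eqref{spread} for some $\theta>0$. Thus the solution in Theorem~\ref{invariant} for $p=0$ is stable also under perturbations that destroy the symmetry. For cone volume measures of two bodies invariant under the same Coxeter group, an estimate of this form is due to B\"or\"oczky, De \cite{BoD21}. We use their technique of first bounding the radii, and then moving Lipschitz functions of the support functions from one measure to the other.

Neither the condition $c(L)=o$ in Theorem~\ref{unique} nor the threshold $\varepsilon_0$ in Theorem~\ref{stable} can be dropped.

\begin{example}
Let $e\in S^{n-1}$, and let $K$ be any cone with apex $o$ whose base has exterior normal $e$, scaled to have $\lambda(K)=\frac12$. As $h_K$ vanishes at the normals of the lateral surface, $\omega_K$ is the Dirac measure at $e$. These cones can have arbitrarily large diameter.
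\end{example}

All of these results are derived from the following inequality. Its volume analogue in the plane is the inequality behind the work of Gage \cite{Gag83,Gag93}.

\begin{theo}
\label{gage}
Let $K$ and $L$ be convex bodies in $\R^n$, and let $k$ and $l$ be the support functions of $K-c(K)$ and $L-c(L)$. Then
\begin{equation}
\label{gageeq}
\int_{S^{n-1}}\left(\frac{k^2}{l}-k\right)d\mu_K\leq\int_{S^{n-1}}(k-l)\,d\mu_L.
\end{equation}
\end{theo}

We prove Theorem~\ref{gage} by a maximum principle in a high dimensional space of closed polygons. The argument needs the energy estimate that Liu, Lu, Sun, Yang \cite{LLSY} obtained in their proof of Dar's conjecture (see Proposition~\ref{input}). The idea of combining such an estimate with first and second variations at an extremizer is also from \cite{LLSY}. The operator in our maximum principle is the generator of two coupled copies of the stochastic localization of Eldan \cite{Eld13}, although no stochastic calculus is used. We do not treat torsional rigidity and capacity, the other two functionals in \cite{CrF24}.

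Section~\ref{secmeasure} collects the estimates on $\mu_K$ that we need. Section~\ref{secmatrix} proves a weighted form of the matrix inequality of \cite{LLSY}, and Section~\ref{secmax} contains the maximum principle. Theorem~\ref{gage} is verified in Section~\ref{secgage}, Theorems~\ref{unique} and \ref{invariant} in Section~\ref{secunique}, and Theorem~\ref{stable} in Section~\ref{secstable}.

\section{Bounding distances in terms of $\mu_K$}
\label{secmeasure}

The following facts are due to Jerison \cite{Jer96} (see also \cite{Col05,CrF24}). The gradient $\nabla w_K$ has square integrable non-tangential limits on $\partial K$. The measure $\mu_K$ is translation invariant, satisfies $\mu_{tK}=t^{-3}\mu_K$, and depends weakly continuously on $K$. In addition, for any convex body $C$,
\begin{equation}
\label{basic}
\int h_K\,d\mu_K=2\lambda(K),\qquad \int u\,d\mu_K(u)=o,\qquad
\left.\frac{d}{dt}\lambda(K+tC)\right|_{t=0^+}=-\int h_C\,d\mu_K.
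\end{equation}
We also use the standard continuity of $\lambda(K)$ and of $w_K\in L^2(\R^n)$, and hence of $c(K)$, in the Hausdorff metric.

According to Brascamp, Lieb \cite{BrL76}, $\lambda$ is convex with respect to Minkowski combinations. Therefore, \eqref{basic} yields $\lambda(C)\geq\lambda(K)-\int(h_C-h_K)\,d\mu_K$. For a continuous $\varphi$ on $S^{n-1}$ and small $|t|$, we consider the Wulff shape
$$
K_t=\{x:\,\langle x,u\rangle\leq h_K(u)+t\varphi(u)\mbox{ for all }u\in S^{n-1}\}.
$$
Here $h_{K_t}\leq h_K+t\varphi$, with equality $S_{K_t}$ almost everywhere. Applying the inequality above in both directions gives
$-t\int\varphi\,d\mu_K\leq\lambda(K_t)-\lambda(K)\leq-t\int\varphi\,d\mu_{K_t}$, and hence
\begin{equation}
\label{wulff}
\left.\frac{d}{dt}\lambda(K_t)\right|_{t=0}=-\int\varphi\,d\mu_K.
\end{equation}

Hardy's inequality for convex domains (see Marcus, Mizel, Pinchover \cite{MMP98}) says that
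\begin{equation}
\label{hardy}
\int_K\frac{w_K(x)^2}{{\rm dist}(x,\partial K)^2}\,dx\leq4\lambda(K).
\end{equation}

\begin{lemma}
\label{inradius}
If $\lambda(K)=\frac12$, then $c(K)+\frac12B^n\subset K$.
\end{lemma}
\proof For $u\in S^{n-1}$ and $x\in K$, we have ${\rm dist}(x,\partial K)\leq h_K(u)-\langle x,u\rangle$. Jensen's inequality and \eqref{hardy} imply $(h_K(u)-\langle c(K),u\rangle)^{-2}\leq2$.
\proofbox

\begin{lemma}
\label{distance}
For $R\geq1$, there exist $\gamma>0$ and $q\geq1$ depending on $n$ and $R$ such that if $\lambda(L)=\frac12$, $\frac12B^n\subset L\subset RB^n$ and $x\in RB^n$, then
$$
\int_{S^{n-1}}\big(\langle x,u\rangle-h_L(u)\big)_+\,d\mu_L(u)\geq\gamma\cdot{\rm dist}(x,L)^q.
$$
\end{lemma}
\proof The positive constants $\gamma_i$ and $m$ depend on $n$ and $R$. By \eqref{hardy}, at most half of the mass of $w_L^2$ lies within distance $\frac12$ of $\partial L$. Thus $w_L(x_0)\geq\gamma_1$ for some $x_0$ with $x_0+\frac12B^n\subset L$.

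Let $\eta\in(0,\frac12]$ and $y+\eta B^n\subset L$. For $s\in[0,1]$, the distance of $(1-s)y+sx_0$ from $\partial L$ is at least $\max\{\eta,\frac s2\}$. Therefore, $y$ and $x_0$ are joined by a Harnack chain of at most $\gamma_2\log\frac1\eta$ balls, and $w_L\geq\gamma_3\eta^m$ on $y+\frac\eta2B^n$. Since $w_L$ is superharmonic, comparison with the radial harmonic function on the annulus shows that $\|\nabla w_L\|\geq\gamma_4\eta^m$ at almost all boundary points that are touched from inside by a ball of radius $\eta$. By the rolling lemma (see Sch\"utt, Werner \cite[Lemma 4]{ScW90}), the other boundary points have measure at most
$$
\left(1-(1-2\eta)^{n-1}\right){\cal H}^{n-1}(\partial L)\leq\gamma_5\eta.
$$

Now let $d={\rm dist}(x,L)>0$ and $s=\frac{d}{2R}$. The ball $(1-s)x+\frac s2B^n$ lies in ${\rm conv}\{x,L\}\backslash L$, and hence
$$
\int\big(\langle x,u\rangle-h_L(u)\big)_+\,dS_L(u)=n\,{\rm vol}\big({\rm conv}\{x,L\}\backslash L\big)\geq\gamma_6d^n.
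$$
It follows that the integral in the lemma is at least $\gamma_4^2\eta^{2m}(\gamma_6d^n-R\gamma_5\eta)$. We choose $\eta=\gamma_7d^n$ with $\gamma_7$ small enough.
\proofbox

After translating and rescaling, Lemmas~\ref{inradius} and \ref{distance} yield the following. For the second statement, one takes $C$ to be a translate of $L$.

\begin{coro}
\label{inclusion}
If $C$ and $L$ are convex bodies and $h_C\leq h_L$ holds $\mu_L$ almost everywhere, then $C\subset L$. In particular, $\mu_L$ is not concentrated on a great subsphere.
\end{coro}

\section{A matrix inequality for log-concave measures}
\label{secmatrix}

In this section and the next one, we work in $\R^N$. For matrices $A$ and $B$, we write $A[z]=\langle Az,z\rangle$, $A:B=\tr(A^\top B)$ and ${\rm sym}\,A=\frac12(A+A^\top)$.

Let $V_0$ be a smooth function whose Hessian lies between two positive multiples of ${\rm Id}$, and let $X$ be a random vector with density proportional to $e^{-V_0}$ and $\E X=o$. Let ${\cal W}$ be the Sobolev space of vector fields $v$ with $\|v\|_{\cal W}^2=\E(\|v\|^2+Dv:Dv)<\infty$. Let ${\cal R}$ be the space of affine vector fields with antisymmetric derivative, and let $\pi$ be the orthogonal projection onto ${\cal R}$ in $L^2$ of the law of $X$. For $v,w\in{\cal W}$ and the matrix field $\tau$ below, we set
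$$
b(w,v)=\E\big[Dw:(Dv\,\tau)-\langle w,v\rangle\big].
$$

\begin{prop}[Liu, Lu, Sun, Yang]
\label{input}
There exists a smooth function $\psi$, with Hessian between two positive multiples of ${\rm Id}$, such that the following hold for $\tau=(D^2\psi)^{-1}$.
\begin{description}
\item[(i)] $\E\langle X,v\rangle=\E[\tau:Dv]$ for $v\in{\cal W}$, and $\E[X\otimes\nabla\psi(X)]={\rm Id}$.
\item[(ii)] For $v\in C_c^\infty(\R^N,\R^N)$, let $Z=\tau({\rm sym}\,Dv)\tau$ and $Y=Z\nabla V_0-{\rm div}\,Z$, so that $\E\langle Y,w\rangle=\E[Z:Dw]$ for $w\in{\cal W}$. Then
$$
\E\,\tr(D^2V_0\,Z\tau^{-1}Z)\leq\E\,\tr(DY\,Z\tau^{-1})+b(Y,v).
$$
\item[(iii)] The closure in ${\cal W}$ of the set of fields $Y$ in (ii) is $\{w\in{\cal W}:\,\pi w=0\}$.
\item[(iv)] $\|v-\pi v\|_{\cal W}\leq\gamma\,\|{\rm sym}\,Dv\|_{L^2}$ for $v\in{\cal W}$, where $\gamma$ depends on $V_0$.
\end{description}
\end{prop}

Here $\psi$ is the Legendre transform of the moment potential of Cordero-Erausquin, Klartag \cite{CEK15}. Part (i) follows from \cite[Proposition 3.2]{LLSY} by integration by parts. Part (ii) is \cite[Lemma 3.3]{LLSY} with a non-negative term omitted, and (iii) is \cite[Lemma 3.4]{LLSY}. Finally, (iv) is the weighted Korn inequality in the proof of that lemma (see also \cite{CDHMM}).

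\begin{lemma}
\label{smoothkorn}
Let $V_1$ and $V_2$ be smooth functions with bounded Hessians such that
\begin{equation}
\label{block}
D^2V_2[\xi]-2\langle D^2V_1\,\xi,\zeta\rangle+D^2V_0[\zeta]\geq0
\end{equation}
holds everywhere for all $\xi,\zeta\in\R^N$. If $\Sigma$ is the covariance matrix of $X$ and $M\Sigma$ is symmetric, then
$$
2\,\E\langle\nabla V_1,MX\rangle\leq\E\langle\nabla V_2,X\rangle+\tr M^2.
$$
\end{lemma}
\proof The field $Mx$ is orthogonal to ${\cal R}$. By (iii), there are $v_j\in C_c^\infty$ such that the corresponding fields $Y_j$ tend to $Mx$ in ${\cal W}$. Since
$$
\E[Z_j:{\rm sym}\,Dv_j]=\E\langle Y_j,v_j-\pi v_j\rangle,
$$
we deduce from (iv) and the bounds on $\tau$ that $Z_j$ is bounded in $L^2$ and $v_j-\pi v_j$ is bounded in ${\cal W}$. By (i), $b$ vanishes if one of its arguments is linear. Using also $\E Y_j=o$, we obtain
$$
b(Y_j,v_j)=b(Y_j-Mx,\,v_j-\pi v_j)\to0.
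$$
In addition, $\E\,\tr((DY_j-M)Z_j\tau^{-1})\to0$, and (i) gives
$$
\E\,\tr(MZ_j\tau^{-1})=\E[Z_j:D(M^\top\nabla\psi)]=\E\langle MY_j,\nabla\psi\rangle\to\tr M^2.
$$
Therefore, (ii) yields $\limsup\E\,\tr(D^2V_0\,Z_j\tau^{-1}Z_j)\leq\tr M^2$.

We sum \eqref{block} over the pairs of corresponding columns of $\tau^{1/2}$ and $Z_j\tau^{-1/2}$, and get
$$
2\,D^2V_1:Z_j\leq D^2V_2:\tau+\tr(D^2V_0\,Z_j\tau^{-1}Z_j).
$$
The expectations of the first two terms are $2\E\langle\nabla V_1,Y_j\rangle$ and $\E\langle\nabla V_2,X\rangle$, and we let $j\to\infty$.
\proofbox

By a matrix measure we mean a finite Borel measure $P$ on $[0,1]$ whose values are positive semidefinite $N\times N$ matrices. Its moments are $P_j=\int a^j\,dP(a)$. Polytopes are assumed to have non-empty interior, and integrals over their boundaries are with respect to ${\cal H}^{N-1}$.

\begin{lemma}
\label{korn}
Let $K\subset\R^N$ be a polytope, let $P$ be a matrix measure, and let $f$ be a probability density on $K$ proportional to $\exp(\langle\eta,z\rangle-\frac12P_0[z])$, with barycenter $x$ and covariance matrix $\Sigma$. If $\beta$ is constant on each facet and $M\Sigma$ is symmetric, then
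$$
2\int_{\partial K}\beta\langle\nu,M(z-x)\rangle f+2\,\tr(P_1M\Sigma)\leq
\int_{\partial K}\beta^2\langle\nu,z-x\rangle f+\tr(P_2\Sigma)+\tr M^2.
$$
\end{lemma}
\proof Let $F_i$ be the facets, let $u_i$ and $\beta_i$ be the values of $\nu$ and $\beta$ on $F_i$, and let $s_i(z)=\langle u_i,z\rangle-h_K(u_i)$. We fix a smooth convex function $\chi$ that vanishes exactly on $(-\infty,0]$ and satisfies $\chi''=1$ on $[1,\infty)$. For $\kappa\geq2$, we define
\begin{eqnarray*}
V_0(z)&=&\kappa\sum_i\chi(s_i(z))+\tfrac12P_0[z]-\langle\eta,z\rangle+\tfrac1\kappa\|z\|^2,\\
V_j(z)&=&\kappa\sum_i\beta_i^j\chi(s_i(z))+\tfrac12P_j[z],\qquad j=1,2.
\end{eqnarray*}
Then \eqref{block} holds, because its left-hand side is
$$
\kappa\sum_i\chi''(s_i)\langle u_i,\beta_i\xi-\zeta\rangle^2+\int dP(a)[a\xi-\zeta]+\tfrac2\kappa\|\zeta\|^2.
$$
As $K$ is bounded, $\sum_i\chi(s_i)$ grows quadratically. Hence the barycenter $x_\kappa$ and the covariance matrix $\Sigma_\kappa$ of the probability density $f_\kappa$ proportional to $e^{-V_0}$ tend to $x$ and $\Sigma$ as $\kappa\to\infty$. For any polynomial $\varphi$, we also have
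$$
\int_{\R^N}\kappa\chi'(s_i)\,\varphi f_\kappa\to\int_{F_i}\varphi f.
$$
Indeed, one integrates first over the level sets of $s_i$, substitutes $t=\kappa\chi(s_i)$, and uses dominated convergence with a multiple of $e^{-t/2}$ as majorant. We apply Lemma~\ref{smoothkorn} with the origin moved to $x_\kappa$ and with the matrix $M\Sigma\Sigma_\kappa^{-1}$, and let $\kappa\to\infty$.
\proofbox

\section{A Gage type inequality for Gaussian weights}
\label{secmax}

\begin{prop}
\label{weighted}
Let $K,L\subset\R^N$ be polytopes, and let $H$ be a positive semidefinite matrix. Let $f$ and $g$ be the probability densities on $K$ and $L$ proportional to $e^{-H[z]/2}$, let $x$ and $y$ be their barycenters, and let $k=h_{K-x}(\nu)$ and $l=h_{L-y}(\nu)$. Then
$$
\int_{\partial K}\left(\frac{k^2}{l}-k\right)f\leq\int_{\partial L}(k-l)\,g.
$$
\end{prop}

We embed this statement into a larger family. For $x\in{\rm int}\,K$ and a symmetric matrix $\Lambda$, there is a unique $\eta$ such that the probability density $f_{x,\Lambda}$ on $K$ proportional to $\exp(\langle\eta,z\rangle-\frac12\Lambda[z])$ has barycenter $x$, and $\eta$ depends smoothly on $(x,\Lambda)$. Let $f=f_{x,\Lambda}$ have covariance matrix $\Sigma$. For any matrix $M$, the divergence theorem gives
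\begin{equation}
\label{div}
\int_{\partial K}\langle\nu,M(z-x)\rangle f+\tr(\Lambda M\Sigma)=\tr M.
\end{equation}
If $\Lambda\geq0$, then the variance inequality of Brascamp, Lieb \cite{BrL76} yields
\begin{equation}
\label{BL}
\Lambda\leq\Sigma^{-1}.
\end{equation}
For $e\in\R^N$, let $\partial$ denote differentiation with respect to $x$ in the fixed direction $\Sigma e$, and let $\partial'$ denote differentiation with respect to $\Lambda$ in the direction $e\otimes e$. At the given $(x,\Lambda)$, we have
\begin{equation}
\label{martingale}
\partial f=\langle e,z-x\rangle f\mbox{ \ and \ }\tfrac12\partial^2f+\partial'f=0.
\end{equation}
The first formula holds because $D_\eta x=\Sigma$. In the second one, the terms quadratic in $z$ cancel, so the left-hand side is $\ell f$ for an affine function $\ell$. Differentiating $\int f=1$ and $\int zf=x$ shows that $\ell f$ is orthogonal to all affine functions, and hence $\ell=0$. The densities $g_{y,\Lambda}$ on $L$ are defined in the same way.

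A {\it state} is a triple $(x,y,\Pi)$ where $x\in{\rm int}\,K$, $y\in{\rm int}\,L$ and $\Pi$ is a matrix measure. For a state, we set
$$
dP=(1-a)^2d\Pi,\qquad dQ=a^2d\Pi,\qquad f=f_{x,P_0},\qquad g=g_{y,Q_0},
$$
and write $\Sigma$ and $\Sigma'$ for the covariance matrices of $f$ and $g$. With $k=h_{K-x}(\nu)$, $l=h_{L-y}(\nu)$ and $\beta=\frac{k}{k+l}$, we define
\begin{eqnarray*}
A&=&\int_{\partial L}k\,g+\tr(Q_1\Sigma'),\\
B&=&\int_{\partial K}\beta k\,f+\tr(P_1\Sigma),\\
W&=&\int_Kf\log f+\int_Lg\log g.
\end{eqnarray*}
These are smooth functions of $x,y,P_0,P_1,Q_0,Q_1$. We have $A\geq0$, and \eqref{div} with $M={\rm Id}$ shows that $B\leq N$.

\begin{lemma}
\label{states}
Every state satisfies $A\geq B$.
\end{lemma}
\proof {\bf Step 1. The operator $\cL$.}
We fix a state. Diagonalizing $\Sigma$ and $\Sigma'$ simultaneously, we find a basis $v_1,\ldots,v_N$ with dual basis $e_1,\ldots,e_N$, and $t_1,\ldots,t_N\in(0,1)$, such that
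$$
\Sigma=\sum_jt_j^2\,v_j\otimes v_j\mbox{ \ and \ }\Sigma'=\sum_j(1-t_j)^2\,v_j\otimes v_j.
$$
Let $T$ be the linear map with $Tv_j=t_jv_j$, and hence $T\Sigma$ is symmetric. Let $\partial_j$ be differentiation with respect to $(x,y)$ in the direction $(t_jv_j,(1-t_j)v_j)$. Let $\partial_j'$ be the one-sided derivative with respect to $\Pi$ in the direction of the point mass $t_j^{-2}(1-t_j)^{-2}\,e_j\otimes e_j$ at $a=t_j$. With all of these directions frozen, we evaluate at the given state the operator
$$
\cL=\sum_jt_j\left(\tfrac12\partial_j^2+\partial_j'\right).
$$
It follows from \eqref{martingale} that
\begin{equation}
\label{Lf}
\partial_jf=\frac{\langle e_j,z-x\rangle}{t_j}\,f,\qquad
\partial_jg=\frac{\langle e_j,z-y\rangle}{1-t_j}\,g,\qquad \cL f=\cL g=0.
\end{equation}
In particular, $\cL\int f\log f=\frac12\sum_jt_j\int(\partial_jf)^2/f=\frac12\tr T$, and similarly for $g$. Thus
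\begin{equation}
\label{LW}
\cL W=\tr T\leq N.
\end{equation}
Since $\Sigma=\int z\otimes z\,f-x\otimes x$, we have $\cL\Sigma=-T\Sigma$, and likewise $\cL\Sigma'=-T\Sigma'$. Therefore,
\begin{equation}
\label{Ltrace}
\begin{array}{rcl}
\cL\,\tr(P_1\Sigma)&=&\tr T^2-\tr(P_1T\Sigma),\\[1ex]
\cL\,\tr(Q_1\Sigma')&=&\tr T^2-\tr(Q_1T\Sigma').
\end{array}
\end{equation}

\noindent{\bf Step 2. A lower bound for $\cL B$.}
The function $\beta k=k^2/(k+l)$ is convex in $(x,y)$, and $\partial_j(\beta k)=(\beta^2-2\beta t_j)\langle\nu,v_j\rangle$. As $\langle\nu,z-x\rangle=k$ on $\partial K$, we deduce from \eqref{Lf} that on $\partial K$,
\begin{equation}
\label{Lboundary}
\cL(\beta kf)\geq\sum_jt_j\,\partial_jf\,\partial_j(\beta k)=\big(\beta^2k-2\beta\langle\nu,T(z-x)\rangle\big)f.
\end{equation}
Let $D_1\geq0$ be the right-hand side minus the left-hand side in Lemma~\ref{korn} for $M=T$. Then \eqref{Ltrace} and \eqref{Lboundary} imply
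\begin{equation}
\label{LB}
\cL B\geq D_1+\tr(P_1T\Sigma)-\tr(P_2\Sigma)=D_1+\sum_j\int a(t_j-a)(1-a)^2t_j^2\,d\Pi[v_j].
\end{equation}
Lemma~\ref{korn} for $M=T+s\,{\rm Id}$ reads $D_1\geq2s(B-\tr T)-Ns^2$. Optimizing in $s\in\R$ leads to
\begin{equation}
\label{Bbound}
B-\tr T\leq(ND_1)^{1/2}.
\end{equation}

\noindent{\bf Step 3. An upper bound for $\cL(A-B)$.}
We consider the scalar measures $d\pi_j=a^2(1-t_j)^2\,d\Pi[v_j]$ on $[0,1]$. By \eqref{BL},
$$
m_j=1-\pi_j([0,1])=1-(1-t_j)^2Q_0[v_j]\geq0.
$$
Since $k$ is affine in $x$ and $\partial_jk=-t_j\langle\nu,v_j\rangle$, \eqref{Lf} gives
$$
\cL(kg)=-\big\langle\nu,T^2({\rm Id}-T)^{-1}(z-y)\big\rangle\,g.
$$
By \eqref{div} for $L$, the integral of this over $\partial L$ is $-\sum_jm_jt_j^2/(1-t_j)$. Together with \eqref{Ltrace}, we obtain
\begin{equation}
\label{LA}
\cL A=-\sum_j\frac{m_jt_j^3}{1-t_j}+\sum_j\int t_j(t_j-a)\,a^2(1-t_j)^2\,d\Pi[v_j].
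\end{equation}
We subtract \eqref{LB} from \eqref{LA}, and use $a(1-t)^2-t(1-a)^2=(a-t)(1-at)$ to get
$$
\cL(A-B)\leq-D_1-\sum_jm_jt_j^3-\sum_j\int(t_j-a)^2\,at_j(1-at_j)\,d\Pi[v_j].
$$
The last integrand is non-negative, and $at(1-at)\geq a^2(1-t)^2$ if $0\leq a\leq t\leq1$. Let $\bar\pi_j$ be the probability measure obtained from $\pi_j$ by adding the mass $m_j$ at $a=0$. We conclude that
\begin{equation}
\label{LAB}
\cL(A-B)\leq-D_1-D_2\mbox{ \ for \ }D_2=\sum_j\int(t_j-a)_+^3\,d\bar\pi_j.
\end{equation}
On the other hand, $A\geq\tr(Q_1\Sigma')=\sum_j\int a\,d\bar\pi_j$. Thus H\"older's inequality yields $\tr T-A\leq(N^2D_2)^{1/3}$, and by \eqref{Bbound},
\begin{equation}
\label{BA}
B-A\leq(ND_1)^{1/2}+(N^2D_2)^{1/3}.
\end{equation}

\noindent{\bf Step 4. The maximum principle.}
We have $W\geq W_0=-\log({\rm vol}\,K\cdot{\rm vol}\,L)$. We claim that the sublevel sets of $W$ are compact, where $\Pi$ carries the topology of weak convergence.

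Gaussians maximize the entropy among densities of given covariance, so $\det\Sigma$ and $\det\Sigma'$ are bounded away from zero on a sublevel set. As $K$ and $L$ are bounded, the same holds for the eigenvalues of $\Sigma$ and $\Sigma'$. Now \eqref{BL} bounds $\Pi([0,1])\leq2(P_0+Q_0)$. In addition, $\Sigma[u]\leq{\rm diam}\,K\cdot h_{K-x}(u)$ for unit vectors $u$, so $x$ stays away from $\partial K$, and similarly $y$ from $\partial L$. This proves the claim.

Since $A-B\geq-N$, the function $A-B+\delta W$ attains its minimum for any $\delta>0$. At a minimizing state, its derivatives $\partial_j^2$ and $\partial_j'$ are non-negative. Hence \eqref{LW} and \eqref{LAB} imply $D_1+D_2\leq\delta N$ there. By \eqref{BA}, every state satisfies
$$
A-B+\delta W\geq-N\big(\delta^{1/2}+\delta^{1/3}\big)+\delta W_0,
$$
and we let $\delta\to0$.
\proofbox

\noindent{\bf Proof of Proposition~\ref{weighted} }
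Let $\Sigma$ and $\Sigma'$ be the covariance matrices of the given $f$ and $g$. For $\varepsilon>0$ and $a=\frac\varepsilon{1+\varepsilon}$, let $\Pi$ be the point mass $a^{-2}H$ at $a$, and hence $P_0=\varepsilon^{-2}H$ and $Q_0=H$. We apply Lemma~\ref{states} to the polytopes $\varepsilon K$ and $L$ and to the state $(\varepsilon x,y,\Pi)$. Dividing by $\varepsilon$, we obtain
$$
\int_{\partial K}\frac{k^2}{\varepsilon k+l}\,f+\frac{\tr(H\Sigma)}{1+\varepsilon}\leq\int_{\partial L}k\,g+\frac{\tr(H\Sigma')}{1+\varepsilon}.
$$
We let $\varepsilon\to0$, and substitute $\tr(H\Sigma)=N-\int_{\partial K}kf$ and $\tr(H\Sigma')=N-\int_{\partial L}lg$ from \eqref{div}.
\proofbox

\section{Proof of Theorem~\ref{gage}}
\label{secgage}

For a convex body $K\subset\R^n$ and $s>0$, let $U_s=\mathbf{1}_Ke^{s\Delta}\mathbf{1}_K$ act on $L^2(K)$. This operator is positive semidefinite with trace $(4\pi s)^{-n/2}{\rm vol}\,K$. Its kernel is positive, so $\|U_s\|$ is a simple eigenvalue, with a normalized eigenfunction $\phi_s\geq0$ that we extend by zero.

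\begin{lemma}
\label{limit}
As $s\to0$, we have $\frac1s\log\|U_s\|\to-\lambda(K)$, and $\phi_s\to w_K$ in $L^2$.
\end{lemma}
\proof Let ${\cal E}_s(\phi)=\frac1s\langle\phi,\phi-e^{s\Delta}\phi\rangle$. The Fourier transform shows that ${\cal E}_s(\phi)$ increases to $\int\|\nabla\phi\|^2$ as $s$ decreases to zero. For $s\leq t$, it follows that
$$
\frac1t\|\phi_s-e^{t\Delta}\phi_s\|_2^2\leq{\cal E}_t(\phi_s)\leq{\cal E}_s(\phi_s)=\frac{1-\|U_s\|}s\leq{\cal E}_s(w_K)\leq\lambda(K).
$$
As $e^{t\Delta}\mathbf{1}_K$ is compact for each $t>0$, any sequence $s\to0$ has a subsequence along which $\phi_s$ converges in $L^2$. The limit $\phi\geq0$ has norm one, vanishes outside $K$, and satisfies $\int\|\nabla\phi\|^2\leq\liminf{\cal E}_s(\phi_s)\leq\lambda(K)$. Therefore, $\phi=w_K$ and ${\cal E}_s(\phi_s)\to\lambda(K)$.
\proofbox

\noindent{\bf Proof of Theorem~\ref{gage} }
By continuity, we may assume that $K$ and $L$ are polytopes. For $s>0$, $m\geq3$ and $z=(z_1,\ldots,z_m)\in(\R^n)^m$, we set $z_{m+1}=z_1$ and
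$$
H[z]=\frac1{2s}\sum_{j=1}^m\|z_{j+1}-z_j\|^2.
$$
For a convex body $C$ and the operator $U_s$ belonging to $C$, let
$$
F(C)=\frac1{ms}\log\left((4\pi s)^{-\frac{nm}2}\int_{C^m}e^{-H[z]/2}\,dz\right)=\frac1{ms}\log\tr U_s^m.
$$
Let $f$ be the probability density on $K^m$ proportional to $e^{-H[z]/2}$. By cyclic symmetry, its barycenter has the form $(\tilde c_K,\ldots,\tilde c_K)$. The density of $z_1$ is the diagonal of the kernel of $U_s^m/\tr U_s^m$, and hence $\tilde c_K\to\int x\phi_s^2$ as $m\to\infty$. The same holds for $L$. By Lemma~\ref{limit}, we can choose $m=m(s)\geq s^{-2}$ such that
\begin{equation}
\label{centers}
\tilde c_K\to c(K)\mbox{ \ and \ }\tilde c_L\to c(L)\mbox{ \ as }s\to0.
\end{equation}
Since $\|U_s\|^m\leq\tr U_s^m\leq\|U_s\|^{m-1}\tr U_s$, we also have $F(C)\to-\lambda(C)$ for every convex body $C$.

Each facet normal $u$ of $K$ gives rise to $m$ facets of $K^m$, with normals $(o,\ldots,u,\ldots,o)$. Let $\sigma_K$ be the measure on $S^{n-1}$ whose mass at $u$ is $\frac1{ms}$ times the integral of $f$ over these facets. This mass is the partial derivative of $F$ with respect to the support number $h_K(u)$. By Pr\'ekopa's theorem, $F$ is a concave function of the support numbers, and it is monotone under inclusion. Thus the Wulff shapes in \eqref{wulff} satisfy
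$$
F(K_t)-F(K)\leq t\int\varphi\,d\sigma_K
$$
for small $t$ of either sign. Letting first $s\to0$ and then $t\to0$, we deduce from \eqref{wulff} that $\sigma_K\to\mu_K$ weakly. Similarly, $\sigma_L\to\mu_L$.

Let $\tilde k$ and $\tilde l$ be the support functions of $K-\tilde c_K$ and $L-\tilde c_L$. Proposition~\ref{weighted} for $K^m$ and $L^m$ says that
$$
\int\left(\frac{\tilde k^2}{\tilde l}-\tilde k\right)d\sigma_K\leq\int(\tilde k-\tilde l)\,d\sigma_L.
$$
The integrands converge uniformly by \eqref{centers}, and we conclude \eqref{gageeq}.
\proofbox

Applying \eqref{gageeq} to $K$ and $tL$, and using \eqref{basic}, we obtain the following.

\begin{coro}
\label{scaled}
If $\lambda(K)=\lambda(L)=\frac12$ in Theorem~\ref{gage}, then for any $t>0$,
$$
\int\frac{k^2}{l}\,d\mu_K-t\leq\frac1{t^2}\left(\int k\,d\mu_L-t\right).
$$
\end{coro}

\section{Proofs of Theorem~\ref{unique} and Theorem~\ref{invariant}}
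\label{secunique}

In this section and the next one, $o\in K$ and $c(L)=o$, and we write
$$
c=c(K),\qquad h=h_K,\qquad k=h-\langle c,\cdot\rangle,\qquad l=h_L.
$$
Here $h\geq0$ and $k,l>0$. First we show that the equation forces $K$ to be centered.

\begin{lemma}
\label{centering}
Let $p\in[0,1)$ and $d\sigma=(h/l)^{1-p}\,d\mu_K$. If
$$
\int u\,d\sigma(u)=o\mbox{ \ and \ }\int(h-l)\,d\sigma=\int(h-l)\,d\mu_L,
$$
then $c=o$. If in addition $p>0$, then $h=l$ holds $\mu_K$ almost everywhere.
\end{lemma}
\proof Let $r=h/l$, with the convention $r^0=1$, and let $\varrho=r^{1-p}$. We have $k^2/l=2\varrho k-\varrho^2l+(k-\varrho l)^2/l$. Linear functions have integral zero with respect to $\sigma$, $\mu_K$ and $\mu_L$; therefore,
\begin{eqnarray*}
\int\left(\frac{k^2}l-k\right)d\mu_K&=&\int(2r-r^{1-p}-r^p)\,l\,d\sigma+\int\frac{(k-\varrho l)^2}l\,d\mu_K,\\
\int(k-l)\,d\mu_L&=&\int(r-1)\,l\,d\sigma.
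\end{eqnarray*}
Theorem~\ref{gage} now reads
$$
\int(r^p-1)(r^{1-p}-1)\,l\,d\sigma+\int\frac{(k-\varrho l)^2}l\,d\mu_K\leq0.
$$
Both integrands are non-negative, and hence $k=\varrho l$ holds $\mu_K$ almost everywhere. If $p=0$, then this means $k=h$. If $p>0$, then $r=1$ holds $\sigma$ almost everywhere. As $\varrho=k/l>0$, it also holds $\mu_K$ almost everywhere, so $k=l=h$. In both cases $\langle c,\cdot\rangle$ vanishes $\mu_K$ almost everywhere, and Corollary~\ref{inclusion} yields $c=o$.
\proofbox

\noindent{\bf Proof of Theorem~\ref{unique} }
Lemma~\ref{centering} applies with $\sigma=\mu_L$, and hence $c=o$. In particular, $h>0$, and $\mu_K$ and $\mu_L$ have the same null sets. By Corollary~\ref{inclusion}, it is enough to show that $h=l$ almost everywhere. For $p>0$, this is part of Lemma~\ref{centering}.

Let $p=0$ and $\omega=\omega_K=\omega_L$. We may assume that $\omega$ is a probability measure. For $b=\int(h/l)\,d\omega$, Corollary~\ref{scaled} gives $(1-t^{-2})(b-t)\leq0$ for all $t>0$. Letting $t\to1$ from both sides shows that $b=1$. As $c=o$, we can interchange $K$ and $L$ to get $\int(l/h)\,d\omega=1$. Thus $\int\frac{(h-l)^2}{hl}\,d\omega=0$.
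\proofbox

\noindent{\bf Proof of Theorem~\ref{invariant} }
Passing to the closure, we may assume that $G$ is compact. Every $G$ invariant measure has barycenter $o$, and every $G$ invariant convex body has spectral centroid $o$.

First let $K$ be any solution. Let $L$ be the convex body whose support function $l$ is the average of $h_{\Phi K}$ over $\Phi\in G$. Then $c(L)=o$, and the measures $\mu_L$ and $\sigma=l^{p-1}\omega$ are $G$ invariant. Hence $h-l$ has integral zero with respect to both of them, and Lemma~\ref{centering} yields $c(K)=o$. By Theorem~\ref{unique}, $K$ is the only solution. As $\Phi K$ is also a solution for $\Phi\in G$, the body $K$ is $G$ invariant. Since $h>0$, Corollary~\ref{inclusion} shows that $\omega$ is not concentrated on a great subsphere.

For existence, we use the usual variational argument ({\it cf.} \cite{BLYZ13}). Let $\omega$ not be concentrated on a great subsphere. As its barycenter is $o$, there is a $\delta>0$ such that $\omega(\{u:\langle u,e\rangle\geq\delta\})\geq\delta$ for all $e\in S^{n-1}$. Let $\Psi(t)=\log t$ if $p=0$, and $\Psi(t)=t^p/p$ if $p>0$. We minimize $\int\Psi(h_C)\,d\omega$ among the $G$ invariant convex bodies $C$ with $\lambda(C)=\frac12$. By Lemma~\ref{inradius}, these satisfy $h_C\geq\max\{\frac12,\langle x,\cdot\rangle\}$ for all $x\in C$. Therefore, minimizing sequences are bounded, and there exists a minimizer $L$.

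For a $G$ invariant continuous $\varphi$, the Wulff shapes $L_t$ are $G$ invariant, and $\sqrt{2\lambda(L_t)}\,L_t$ is admissible. Since $h_{L_t}\leq l+t\varphi$, the function
$$
t\mapsto\int\Psi\left(\sqrt{2\lambda(L_t)}\,(l+t\varphi)\right)d\omega
$$
has a minimum at $t=0$. By \eqref{wulff}, we have
$$
\int\varphi\,l^{p-1}d\omega=\int l^p\,d\omega\cdot\int\varphi\,d\mu_L.
$$
Both $l^{p-1}\omega$ and $\mu_L$ are $G$ invariant, so $\omega$ is a positive multiple of $l^{1-p}\mu_L$. The latter measure is homogeneous of degree $-2-p$ in $L$, and hence a dilate of $L$ solves \eqref{problem}.
\proofbox

\section{Proof of Theorem~\ref{stable}}
\label{secstable}

Theorem~\ref{gage} also provides the bound on the diameter.

\begin{lemma}
\label{diameter}
If $\lambda(L)=\frac12$, $c(L)=o$ and \eqref{spread} holds, then $L\subset RB^n$ for
$$
R=4\sqrt{\lambda(B^n)}\cdot\theta^{-3/2}.
$$
\end{lemma}
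\proof Let $x\in L$ have maximal norm. As $l\geq\langle x,\cdot\rangle_+$, we have $\int l\,d\omega_L\geq\theta\|x\|$. The eigenvalue measure of $\varrho B^n$ has total mass $2\lambda(B^n)\varrho^{-3}$. Thus \eqref{gageeq} for the pair $(L,\varrho B^n)$ implies
$$
\frac{\theta\|x\|}\varrho-1\leq\frac{2\lambda(B^n)\|x\|}{\varrho^3}.
$$
Choosing $\varrho^2=4\lambda(B^n)/\theta$ leads to $\|x\|\leq2\varrho/\theta=R$.
\proofbox

\noindent{\bf Proof of Theorem~\ref{stable} }
Let $\varepsilon=d_W(\omega_K,\omega_L)$. By Theorem~\ref{unique}, we may assume that $\varepsilon>0$. The constants $\gamma_i$ depend only on $n$ and $\theta$. Lemmas~\ref{inradius} and \ref{diameter} give $k\geq\frac12$ and $\frac12\leq l\leq R$. We set
$$
D=\max_{x\in K}\|x\|,\qquad b=\int\frac hl\,d\omega_L=\int\frac kl\,d\omega_L,\qquad
J=\int\frac{\langle c,u\rangle^2}{l}\,d\mu_K,
$$
and note that $b\geq\theta D/R$ by \eqref{spread}. The function $(h-2\langle c,\cdot\rangle)/l$ is $\gamma_1D$-Lipschitz, and its integral with respect to $\omega_L$ is $b$. Therefore,
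$$
\int\frac{k^2}l\,d\mu_K=\int\frac{h-2\langle c,u\rangle}l\,d\omega_K+J\geq b-\gamma_1D\varepsilon+J,
$$
and Corollary~\ref{scaled} yields
\begin{equation}
\label{master}
(1-t^{-2})(b-t)+J\leq\gamma_1D\varepsilon\mbox{ \ for all }t>0.
\end{equation}
We assume that $\varepsilon\leq\varepsilon_0=\min\{\frac\theta2,\frac\theta{4\gamma_1R}\}$, and hence $\gamma_1D\varepsilon\leq b/4$. We use \eqref{master} for three values of $t$.

For $t=2$, we obtain $b\leq3$, and in turn $D\leq3R/\theta$.

For $t=1$, we obtain $J\leq\gamma_1D\varepsilon$. On the other hand, \eqref{spread} implies
$$
J\geq\frac1{RD}\left(\int\langle c,u\rangle_+\,d\omega_K\right)^2\geq\frac{(\theta-\varepsilon)^2\|c\|^2}{RD},
$$
and hence
\begin{equation}
\label{csmall}
\|c\|\leq\gamma_2\sqrt\varepsilon.
\end{equation}

For $t=1+\sqrt\varepsilon$, we obtain $b\leq1+\gamma_3\sqrt\varepsilon$.

Next we interchange the two bodies. We have $k\,d\mu_K=d\omega_K-\langle c,u\rangle\,d\mu_K$ and $\mu_K(S^{n-1})\leq2\int k\,d\mu_K=2$. If $\varphi$ is $\Gamma$-Lipschitz and $|\varphi|\leq\Gamma$, then \eqref{csmall} shows that
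\begin{equation}
\label{transfer}
\left|\int\varphi k\,d\mu_K-\int\varphi\,d\omega_L\right|\leq\gamma_4\Gamma\sqrt\varepsilon.
\end{equation}
Let $b'=\int(l/k)\,d\omega_L$. Corollary~\ref{scaled} for the pair $(L,K)$ and \eqref{transfer} for $\varphi=l/k$ give $(1-t^{-2})(b'-t)\leq\gamma_5\sqrt\varepsilon$ for $t\geq1$. Taking $t=1+\varepsilon^{1/4}$, and using the bound on $b$, we deduce that
$$
\int\frac{(k-l)^2}{kl}\,d\omega_L=b+b'-2\leq\gamma_6\varepsilon^{1/4}.
$$
The Cauchy-Schwarz inequality and \eqref{transfer} for $\varphi=|k-l|/k$ now imply
$$
\int|k-l|\,d\mu_L+\int|k-l|\,d\mu_K\leq\gamma_7\varepsilon^{1/8}.
$$
Both $L$ and $K-c$ contain $\frac12B^n$ and lie in $\frac{6R}\theta B^n$. We apply Lemma~\ref{distance} to $L$ and the points of $K-c$, and then to $K-c$ and the points of $L$. It follows that $\|k-l\|_\infty\leq\gamma_8\varepsilon^{\frac1{8q}}$, where $q\geq1$ depends on $n$ and $\theta$. Together with \eqref{csmall}, this proves Theorem~\ref{stable} with $\alpha=\frac1{8q}$.
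\proofbox

\end{document}
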